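\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bth}{\boldsymbol{\vartheta}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\ee}{\mathrm{e}}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Res{\mathop{\rm Res}\nolimits}
\def\Aut{\mathop{\rm Aut}\nolimits}

\begin{document}

\title[The separated $n$-monopole]
{The spectral curve and metric of the separated $n$-monopole}
\author{Claude}
\date{Autonomous unpublished manuscript}

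\begin{abstract}
We solve Hitchin's transcendental constraints on the spectral curve
of an $SU(2)$ monopole, for every charge and with no symmetry
assumed, on the open set of moduli where the constituents are well
separated and no three are nearly collinear. The curve and a K\"ahler
potential for the moduli space metric are convergent sums over trees
of residues of elementary functions. This gives all the exponential
corrections to the Gibbons-Manton metric there. Near a general union
of lines there are no other monopole curves, and Hitchin's vanishing
condition becomes a condition on the intersection numbers of the
Ercolani-Sinha cycle.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
An $SU(2)$ monopole is a finite energy solution on $\mathbb{R}^3$ of
the Bogomolny equation
$$*F_A=d_A\Phi,\qquad |\Phi|\rightarrow1 .$$
The framed solutions of charge $n$ form a hyperk\"ahler manifold
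$\mathcal{M}_n$ of dimension $4n$ \cite{ah88}. By the work of Hitchin
\cite{hitchin82,hitchin83} each monopole is encoded in an algebraic
curve $\CC\subset T\PP^1$, its spectral curve. From the curve one can
recover the Nahm data up to gauge \cite{es89,be06} and the fields
themselves \cite{be18}, and from the family of all curves one can
recover the metric on $\mathcal{M}_n$. The difficulty is to find the
curve. A certain line bundle must be trivial on it, which amounts to
$(n-1)^2$ transcendental equations \cite{cg81,es89,hmr00}, and a theta
function must have no zero on a real interval.

Braden and Enolski \cite{be06} singled out these equations, the
Ercolani-Sinha constraints, as the chief obstacle to constructing
monopoles. They solved them for a class of symmetric curves of charge
3 and found that the second condition rejected all their examples
except the tetrahedral one; they later proved this for the whole class
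\cite{be10}. All the curves of charge 2 are known \cite{hurt83}. In
higher charge the known curves belong to special families, mostly
obtained by imposing symmetry (see for example
\cite{hmm95,bde11,bd23}), and we know of no formula valid on an open
subset of $\mathcal{M}_n$ for any $n\ge3$.

The position for the metric is similar. Atiyah and Hitchin \cite{ah88}
found it for $n=2$. Gibbons and Manton \cite{gm95} found its
asymptotic form for $n$ distant particles, and Bielawski
\cite{biel98,biel08} proved that the error is exponentially small, as
is the distance of the curve from a union of $n$ lines. One-instanton
corrections were computed in three dimensional gauge theory in
\cite{dkmtv97,ft98}. Hanany and Pioline \cite{hp00} expanded the
Atiyah-Hitchin metric to all orders and proposed that in higher charge
the corrections come from strings stretched between the particles.

Here we determine the curve and the metric exactly, for every $n$, on
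an open subset of $\mathcal{M}_n$. The free parameters are $n$ points
of $\mathbb{R}^3$ and $n$ phases. Any configuration with no three
points collinear is allowed once it is dilated sufficiently, and the
angles of its triangles may be exponentially small in the separation.

The paper is arranged as follows. Section 2 recalls the descriptions
of monopoles by curves and by rational maps. In section 3 we treat the
condition on the theta function for curves near a union of lines.
Section 4 states the three main results. Theorem \ref{thmcurve} gives
the spectral curve as a convergent sum over trees, and Theorem
\ref{thmmetric} gives a K\"ahler potential in terms of the same trees.
Theorem \ref{thmall} shows that near a general union of lines we have
found every monopole curve, and that these are the solutions of the
Ercolani-Sinha constraints whose cycle crosses each neck once. The
proofs occupy sections 5 and 6, and in section 7 we check the formulae
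against the charge 2 monopole. Two vanishing lemmas are proved in the
Appendix.

Our method replaces the constraints on periods by nonlinear integral
equations. Such equations for twistor lines, the kernel we use, and
their iteration over trees are taken from the work of Gaiotto, Moore
and Neitzke \cite{gmn10} and of Alexandrov, Pioline, Saueressig and
Vandoren \cite{apsv09}; the latter obtained the first correction for
$n=2$ in this way. The use of an action and of unrooted trees follows
\cite{ar10,ap21}. What we add are the exact equations for monopoles,
their convergent solution, and the proof that this solution is
nonsingular and accounts for all the monopoles in question.

\part{General Considerations}

\section{Monopoles}
We collect here the known results that we need, in the conventions of
\cite{be06}. Throughout $n\ge2$.

\subsection{Hitchin Data}
Let $(\zeta,\eta)$ be the usual coordinates on $T\PP^1$. By a
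\emph{curve} we mean one of the form
\begin{equation}\label{curve}
P(\eta,\zeta)=\eta^n+a_1(\zeta)\eta^{n-1}+\ldots+a_n(\zeta)=0,
\qquad \deg a_r\le 2r .
\end{equation}
The real structure is
$\tau(\zeta,\eta)=(-1/\bar\zeta,-\bar\eta/\bar\zeta^2)$. We shall
mostly use the fibre coordinate $\sigma=\eta/\zeta$, for which
$\overline{\sigma\circ\tau}=\sigma$. A section $g$ of the line bundle
$L^s(m)$ is a pair of functions $g_0$, $g_1$, holomorphic for
$\zeta\ne\infty$ and $\zeta\ne0$ respectively, with
$g_0=\zeta^m\ee^{-s\sigma}g_1$. The pair
$g^*=(\overline{g_1\circ\tau},\,(-1)^m\,\overline{g_0\circ\tau})$ is
then a section of $L^{-s}(m)$, and $g^{**}=(-1)^mg$.

Hitchin's theorem \cite{hitchin83} says that a curve $\CC$ without
multiple components is the spectral curve of a monopole if and only
if:

A1. $\CC$ is real, that is, $\tau(\CC)=\CC$.

A2. $L^2$ is trivial on $\CC$ and $L(n-1)$ is real.

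A3. $H^0(\CC,L^s(n-2))=0$ for $0<s<2$.

We represent a trivialization $(f_0,f_1)$ of $L^2$ by the single
function
$$f=f_0\,\ee^{\sigma}=f_1\,\ee^{-\sigma}.$$
Then $ff^*=f\cdot\overline{f\circ\tau}$ is a real constant, and we
call $f$ \emph{normalized} if this constant is $\pm1$. The antilinear
map $g\mapsto fg^*$ takes $L^s(m)$ to $L^{2-s}(m)$. It follows that
$L(n-1)$ is real when $ff^*=(-1)^{n-1}$, and that A3 need only be
checked for $0<s\le1$.

For $\Lambda>0$ we write $\Lambda\CC$ for the image of $\CC$ under
$\eta\mapsto\Lambda\eta$. This map identifies $L^s$ on $\Lambda\CC$
with $L^{\Lambda s}$ on $\CC$.

\subsection{The Ercolani-Sinha cycle}
When $\CC$ is smooth and $L^2$ is trivial, the Ercolani-Sinha cycle
$\mathfrak{c}\in H_1(\CC,\mathbb{Z})$ of \cite{es89,hmr00,be06} is
determined by
\begin{equation}\label{escycle}
\mathfrak{c}\circ\gamma=\frac1{2\pi\imath}\oint_\gamma d\log f_0,
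\qquad\gamma\in H_1(\CC,\mathbb{Z}).
\end{equation}
The Ercolani-Sinha constraints prescribe the periods of the
holomorphic differentials over $\mathfrak{c}$, and they are equivalent
to the triviality of $L^2$. We shall solve them by constructing $f$
directly.

\subsection{Rational maps and the metric}\label{secrat}
The following facts are due to Donaldson \cite{don84}, Hurtubise
\cite{hurt85} and Atiyah and Hitchin \cite{ah88}; a summary is in
\cite[\S3]{biel08}.

D1. $\mathcal{M}_n$ is the set of pairs $(\CC,f)$, with $\CC$ a
monopole curve and $f$ a normalized trivialization of $L^2$. These
pairs are the twistor lines of $\mathcal{M}_n$; in particular the
coefficients of $P$ are real analytic functions on $\mathcal{M}_n$.

D2. Restricting $(\CC,f_0)$ to $\zeta=0$ is a biholomorphism from
$\mathcal{M}_n$, with one of its complex structures $I$, onto the
space of based rational maps of degree $n$. Thus, if $\eta_j(\zeta)$
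are the sheets of $\CC$ and the $z_j=\eta_j(0)$ are distinct, then
$$z_j,\qquad u_j=\log f_0(z_j,0),\qquad j=1,\ldots,n,$$
are local holomorphic coordinates. Each choice of distinct $z_j$ and
of $u_j$ modulo $2\pi\imath$ comes from exactly one point of
$\mathcal{M}_n$.

D3. The K\"ahler form of $I$ is a constant multiple of the coefficient
of $\zeta$ in
$\sum_jd\eta_j(\zeta)\wedge d\log f_0(\eta_j(\zeta),\zeta)$, where $d$
is the exterior derivative on $\mathcal{M}_n$.

\subsection{Configurations of lines}
Let $\bx$ be a configuration of distinct points
$\bx_j=(z_j,v_j)\in\mathbb{C}\times\mathbb{R}$, $j=1,\ldots,n$. We
write $\CC_{\bx}$ for the union of the $n$ lines
$$\sigma=\sigma^0_j(\zeta)=\frac{z_j}{\zeta}-2v_j-\bar z_j\zeta .$$
The letter $e$ will denote an ordered pair $(i,j)$ with $i\ne j$, and
$\bar e=(j,i)$. The vector $\bal_e\in\mathbb{Z}^n$ has components
$\alpha_{e,i}=1$, $\alpha_{e,j}=-1$ and the rest zero. Set
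$$z_e=z_i-z_j,\quad v_e=v_i-v_j,\quad r_e=|\bx_i-\bx_j|,\quad
R=\min_er_e,\quad\delta_e=\sigma^0_i-\sigma^0_j .$$
The lines $i$ and $j$ cross over the two zeros of $\delta_e$,
$$\zeta_e=\frac{z_e}{r_e+v_e},\qquad\zeta_{\bar e}=-1/\bar\zeta_e .$$
Here $\zeta_e$ is the stereographic image of the direction of
$\bx_i-\bx_j$. With $\zeta=y\,\zeta_e$ we have
\begin{equation}\label{local}
\delta_e=(1-y)\left[\frac{r_e+v_e}{y}+r_e-v_e\right],\qquad
\frac{z_e}{\zeta}+\bar z_e\zeta=\frac{r_e+v_e}{y}+(r_e-v_e)\,y .
\end{equation}

For $0<\kappa<1$ we call $\bx$ \emph{$\kappa$-generic} if
$\kappa<|\zeta_e|<1/\kappa$ and $\kappa\,r_e<R$ for all $e$, and
$|\zeta_e-\zeta_{e'}|>\kappa$ whenever the distinct pairs $e$, $e'$
have an index in common. We call it \emph{generic} if it is
$\kappa$-generic for some $\kappa$. This means that no three of the
points are collinear and no two lie on a vertical line; the second
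requirement can always be met by a rotation. For generic $\bx$ the
curve $\CC_{\bx}$ has one ordinary node for each $e$ and no other
singularity.

\section{The final Hitchin constraint}\label{secvan}
In this section $\bx$ is a fixed generic configuration.

\subsection{Necks}
By the Morse lemma with parameters there are coordinates $(\xi,\xi')$
about the node $e=(i,j)$, depending holomorphically on $P$, in which a
curve close to $\CC_{\bx}$ has the equation
$$\xi\xi'=\epsilon_e .$$
We arrange that the line $i$ of $\CC_{\bx}$ is $\xi'=0$ and the line
$j$ is $\xi=0$. We scale the coordinates so that the closed unit
bidiscs lie in the coordinate patches, are disjoint, and avoid
$\zeta=0,\infty$. The part of the curve in such a bidisc is a
\emph{neck}. The \emph{vanishing cycle} $\mathfrak{v}_e$ is its
boundary circle $|\xi|=1$, run anticlockwise in $\xi$. Removing the
necks leaves $n$ pieces $\Sigma_j$, each a graph close to the $j$-th
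line.

Now let $\CC^\nu\rightarrow\CC_{\bx}$ be a sequence of real curves and
let $\Lambda_\nu>0$ be such that $\Lambda_\nu\CC^\nu$ carries a
normalized trivialization $f$ of $L^2$. We regard $f$ as a function on
$\CC^\nu$ and usually drop the index $\nu$.

\begin{lemma}\label{lemneck}
For large $\nu$ the curve $\CC^\nu$ is smooth, and
\begin{equation}\label{necksize}
\frac{\mathfrak{c}\circ\mathfrak{v}_e}{\Lambda}\,
\log\frac1{|\epsilon_e|}\rightarrow2r_e,\qquad
\frac{\Re u_j}{\Lambda}\rightarrow2v_j .
\end{equation}
In particular $\mathfrak{c}\circ\mathfrak{v}_e\ge1$ and
$\Lambda\rightarrow\infty$.
\end{lemma}

\begin{proof}
The function $\chi=\Lambda^{-1}\log|f|$ is harmonic away from
$\zeta=0,\infty$ and is odd under $\tau$. If $z_j^\nu$ is the value of
$\eta$ on $\Sigma_j$ at $\zeta=0$, then
$$\chi_j=\chi-\Re\left(z^\nu_j/\zeta+\bar z^\nu_j\zeta\right)$$
is odd and is harmonic on all of $\Sigma_j$. Let $M$ be the maximum of
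$|\chi|$ on the boundaries of the necks. By the maximum principle
$|\chi|\le M$ on the necks and $|\chi_j|\le M+O(1)$ on $\Sigma_j$.

Suppose $M\rightarrow\infty$ along a subsequence. Then a further
subsequence of $\chi_j/M$ converges, on compact subsets of the $j$-th
line with its nodes removed, to a bounded harmonic function. This is
constant and odd, hence zero, which contradicts the definition of $M$.
So $M$ is bounded, and the same argument now gives
$\chi_j\rightarrow0$. As $\Lambda^{-1}\log|f_0|=\chi-\Re\sigma$, the
second limit in (\ref{necksize}) follows.

It also follows that the mean of $\chi$ over $|\xi|=1$, less its mean
over $|\xi'|=1$, tends to $\Re(z_e/\zeta_e+\bar z_e\zeta_e)=2r_e$. If
$\epsilon_e$ were zero both means would equal the value of $\chi$ at
the node. Hence $\epsilon_e\ne0$ and the curve is smooth. The neck is
then the annulus $|\epsilon_e|\le|\xi|\le1$, and by (\ref{escycle})
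the difference of the means is the first expression in
(\ref{necksize}).
\end{proof}

\subsection{Vanishing}
We can now give a sufficient condition for A3 which involves no theta
function.

\begin{proposition}\label{propvan}
If $\mathfrak{c}\circ\mathfrak{v}_e=1$ for all $e$ and $\nu$, then
$\Lambda_\nu\CC^\nu$ satisfies A3 for large $\nu$.
\end{proposition}

\begin{proof}
If not, then along a subsequence there are nonzero sections $g$ of
$L^s(n-2)$ on $\CC^\nu$, where $0<s=s_\nu\le\Lambda$ and $s$ has a
limit in $[0,\infty]$. If $s\rightarrow0$ we view $g$ as a section of
$L(n-2)$ on $s\,\CC^\nu$. These curves tend to $\eta^n=0$, so
semicontinuity of cohomology contradicts Lemma \ref{lemnil}. A finite
positive limit contradicts Lemma \ref{lemlines} in the same way.

Suppose then that $s\rightarrow\infty$. Put
$h=s/2\Lambda\in(0,\frac12]$; we may assume $h\rightarrow h_\infty$.
By (\ref{necksize}),
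$$|\epsilon_e|^h=\exp\left(-s\,r_e(1+o(1))\right)\rightarrow0 .$$
The function
$$\hat g=g_0f_0^{-h}=\zeta^{n-2}g_1f_1^{-h}$$
is multivalued, but its modulus is single valued. Scale $g$ so that
the maximum of $|\hat g|$ on the boundaries of the necks is $1$. By
the maximum principle $|\hat g|\le1$ on the necks, and
$|\hat g|\,|\zeta-\zeta_{ij}|^{2-n}$ is uniformly bounded on
$\Sigma_i$. So a subsequence converges on each punctured line, and the
limit is nonzero on at least one of them.

On a neck $f_0$ has winding number one, whence
$\hat g=\sum_{k\in\mathbb{Z}}b_k\,\xi^{k-h}$. Cauchy's estimates on
the two boundary circles give $|b_k|\le1$ and
$|b_k|\le|\epsilon_e|^{h-k}$. At fixed $\xi$ the sum of the terms with
$k\le0$ therefore tends to zero, and the limit of $\hat g$ is
$O(|\xi|^{1-h_\infty})$. At fixed $\xi'$ the sum of the terms with
$k\ge1$ tends to zero, and the limit is $O(|\xi'|^{h_\infty})$. Thus,
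for the limit on the line $i$, the subharmonic function
$$|\hat g|\,\prod_{j\ne i}|\zeta-\zeta_{ij}|^{h_\infty-1}\,
|\zeta-\zeta_{ji}|^{-h_\infty}$$
is bounded near the punctures. It is $O(1/|\zeta|)$ at infinity and so
vanishes identically. This holds for every $i$, a contradiction.
\end{proof}

\part{Charge $n$ Monopole Constructions}

\section{The tree expansions}

\subsection{Ingredients for the construction}
The free parameters are a generic configuration $\bx$ and phases
$\vartheta_1,\ldots,\vartheta_n\in\mathbb{R}$. From them we form the
elementary functions
\begin{equation}\label{defW}
\beta_e=|\zeta_e|\,\frac{1-\zeta/\zeta_e}{1-\zeta/\zeta_{\bar e}},
\qquad
\varphi^0_j=\ee^{z_j/\zeta+\bar z_j\zeta+\imath\vartheta_j}
\prod_{l\ne j}\beta_{jl},\qquad
W_{ij}=\delta_{ij}^2\,\frac{\varphi^0_j}{\varphi^0_i},
\end{equation}
and the kernel
$$G(t,\zeta)=\frac{t+\zeta}{2(t-\zeta)} .$$
Note that $\beta_{\bar e}=1/\beta_e$, and that $W_e$ is holomorphic
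and nonzero at $\zeta_e$.

By a \emph{tree} $\TT$ we mean a finite tree with directed edges in
which each vertex $a$ carries an ordered pair $e_a$ and an integer
$k_a\ge0$. Let $l_a$ be the number of edges entering $a$. We require
that a vertex with $k_a=0$ has $l_a\ge2$ and no edge leaving it. The
\emph{degree} of $\TT$ is $|\TT|=\sum_ak_a$. Counting edges shows that
fewer than half the vertices have $k_a=0$, so there are finitely many
trees of each degree. We attach a variable $t_a$ to each vertex and
put
\begin{gather}
V^e_{k,l}=(-1)^{k+l}\,\frac{(2k+l-2)!}{(k!)^2}\,
\frac{W_e^{\,k}}{\delta_e^{\,2k+l-1}},\label{vertex}\\
\omega_\TT=\prod_aV^{e_a}_{k_a,l_a}(t_a)\,\frac{dt_a}{t_a}\
\prod_{a\rightarrow b}k_a\,(\bal_{e_a}\cdot\bal_{e_b})\,G(t_b,t_a).
\label{omega}
\end{gather}
The symbol $\Res$ denotes the iterated residue at $t_a=\zeta_{e_a}$,
with $t_a$ treated before $t_b$ whenever $a\rightarrow b$. Equivalently
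we integrate over small circles about the $\zeta_{e_a}$ whose radii
increase along each edge. Our two series, summed over isomorphism
classes of trees, are
\begin{align}
\sigma_j(\zeta)&=\sigma^0_j(\zeta)+\sum_\TT\frac1{|\Aut\TT|}\,
\Res\Big[\omega_\TT\sum_ak_a\,\alpha_{e_a,j}\,G(\zeta,t_a)\Big],
\label{sigmaseries}\\
\FF&=\sum_\TT\frac1{|\Aut\TT|}\,\Res\,\omega_\TT .\label{Fseries}
\end{align}
By (\ref{local}) the term belonging to $\TT$ is
$$\exp\Big(-\sum_ak_a\,(2r_{e_a}+\imath\,\bal_{e_a}\cdot\bth)\Big)$$
multiplied by an algebraic function of the positions, which in
(\ref{sigmaseries}) is rational in $\zeta$.

\subsection{The results}
For a constant $c_n$, to be fixed in the proof, let $\UU$ be the set
of $(\bx,\bth)$ such that, for some $\kappa$, the configuration $\bx$
is $\kappa$-generic and
\begin{equation}\label{domain}
\mu=c_n\,\kappa^{-6n}\,\ee^{-3R/2}<1 .
\end{equation}
This set is open and is preserved by $\bx\mapsto\Lambda\bx$ for
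$\Lambda\ge1$. Let $D_e$ be the disc $|\zeta-\zeta_e|<\kappa/8$.

\begin{theorem}\label{thmcurve}
There is a constant $c_n$ such that for all $(\bx,\bth)\in\UU$ the
series (\ref{sigmaseries}) and (\ref{Fseries}), ordered by degree,
converge for $\zeta$ outside the discs $D_e$. In each of them the
terms of degree $k$ have a sum of modulus at most $R\mu^k$. The
product
\begin{equation}\label{thecurve}
P(\eta,\zeta)=\prod_{j=1}^n\big(\eta-\zeta\,\sigma_j(\zeta)\big)
\end{equation}
is a polynomial of the form (\ref{curve}). It defines a smooth curve
$\CC(\bx,\bth)$ which satisfies A1, A2 and A3, and which is therefore
the spectral curve of a monopole of charge $n$.
\end{theorem}

\begin{theorem}\label{thmmetric}
Let
\begin{equation}\label{defF}
F=\sum_j\left(2|z_j|^2-4v_j^2\right)
-4\sum_{i<j}\left(r_{ij}+v_{ij}\log|\zeta_{ij}|\right)-\FF .
\end{equation}
Then $F$ is real, and $\CC(\bx,\bth)$ is the curve of the framed
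monopole with coordinates $z_j$ and
\begin{equation}\label{defu}
u_j=-\frac14\frac{\partial F}{\partial v_j}
+\imath\left(\vartheta_j-\frac12\frac{\partial F}{\partial\vartheta_j}\right).
\end{equation}
The resulting map $\UU\rightarrow\mathcal{M}_n$ is a local
diffeomorphism. It is injective up to relabelling and shifts of the
phases by multiples of $2\pi$. Up to a positive constant factor the
K\"ahler form of $(\mathcal{M}_n,I)$ is $\imath\partial\bar\partial K$,
where
\begin{equation}\label{defK}
K=F-\sum_j\left[v_j\frac{\partial F}{\partial v_j}
+\frac14\left(\frac{\partial F}{\partial\vartheta_j}\right)^2\right].
\end{equation}
\end{theorem}

If $\FF$ is omitted, (\ref{defF})--(\ref{defK}) are the Legendre
transform description \cite{hklr87} of the Gibbons-Manton metric. Thus
$\FF$ contains all the corrections to that metric.

\begin{theorem}\label{thmall}
For each generic configuration $\bx^*$ the curve $\CC_{\bx^*}$ has a
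neighbourhood $\mathcal{N}$ in the space of real curves with the
following property. If $\CC=\Lambda\CC'$ with $\CC'\in\mathcal{N}$ and
$\Lambda>0$, then the following are equivalent:
\begin{enumerate}
\item $\CC$ is the spectral curve of a monopole.
\item $\CC$ is smooth and satisfies A2, and
$\mathfrak{c}\circ\mathfrak{v}_e=1$ for every $e$.
\item $\CC=\CC(\bx,\bth)$ for some $(\bx,\bth)\in\UU$.
\end{enumerate}
\end{theorem}

Let us record the first terms. Since
$\zeta_e\delta_e'(\zeta_e)=-2r_e$, the trees of degree one give
$\FF=\sum_eW_e(\zeta_e)/2r_e+\ldots$ and
$$P=\prod_j(\eta-\zeta\sigma_j^0)+\sum_e\frac{W_e(\zeta_e)}{4r_e}\,
\zeta\,(z_e+2r_e\zeta+\bar z_e\zeta^2)
\prod_{l\notin e}(\eta-\zeta\sigma^0_l)+\ldots .$$
Now $|\beta_e(\zeta)|$ is the tangent of half the angle between the
directions $\zeta$ and $\zeta_e$, and so
$$|W_{ij}(\zeta_{ij})|=\frac{16\,r_{ij}^4}{|z_{ij}|^2}\,\ee^{-2r_{ij}}
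\prod_{l\ne i,j}\frac{r_{il}+r_{lj}+r_{ij}}{r_{il}+r_{lj}-r_{ij}} .$$
The denominators show why collinear triples have to be excluded.

\section{Solving the Ercolani-Sinha constraints}
We shall construct the curve and the function $f$ together. Outside
the discs the sheets will be perturbations of the lines. Over $D_e$
two sheets will be joined into a neck, on which $f$ is a coordinate up
to a unit. The relation between the two descriptions is the
action-angle map of the open Toda lattice with two particles, and
matching them gives our integral equations. In this section the
constants implied by $O(\cdot)$ depend only on $n$.

\subsection{The integral equations}
Let $\gamma_e=\partial D_e$. We work in the Banach algebra of functions
on $\gamma_e$ with absolutely convergent Fourier series, normed by the
sum of the moduli of the coefficients. For such a function put
$$\langle g\rangle=\frac1{2\pi\imath}\oint_{\gamma_e}g(t)\,\frac{dt}t,
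\qquad(\II_eg)(\zeta)=\langle G(\,\cdot\,,\zeta)\,g\rangle .$$
Write $g=g_++g_-$, where $g_-$ contains the negative powers of
$t-\zeta_e$. Then $\II_eg$ equals $g_+-\frac12\langle g\rangle$ inside
$\gamma_e$ and $-g_--\frac12\langle g\rangle$ outside. It therefore
jumps by $g$ on entering $D_e$. We also have
\begin{equation}\label{ends}
\II_eg=\tfrac12\langle g\rangle+\zeta\,\langle g/t\rangle+\ldots
\quad\text{near }\zeta=0,\qquad
(\II_eg)(\infty)=-\tfrac12\langle g\rangle .
\end{equation}
For a family $g=(g_e)$ let $(\GG g)_e$ and $(\tilde\GG g)_e$ be the
boundary values on $\gamma_e$ of
$$\sum_{e'}(\bal_e\cdot\bal_{e'})\,\II_{e'}g_{e'},$$
taken from outside and from inside respectively. Only pairs $e'$
sharing an index with $e$ occur here, and for $e'\ne e$ their discs
lie well away from $D_e$. Hence $\GG$ and $\tilde\GG$ have norm
$O(1)$. From $\bal_e\cdot\bal_e=2$ and the antisymmetry of $G$,
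\begin{equation}\label{transpose}
\tilde\GG=\GG+2,\qquad
\sum_e\langle h_e(\GG g)_e\rangle=-\sum_e\langle g_e(\tilde\GG h)_e\rangle .
\end{equation}

We introduce a parameter $\varepsilon$, which will count the degree
and is finally set to $1$. Given $p_e$, $q_e$ on $\gamma_e$ define
$\lambda_e$, $A_e$, $B_e$ by
\begin{equation}\label{defAB}
\lambda_e-A_e=\delta_e+p_e,\qquad
\lambda_eA_e=\varepsilon\,W_e\,\ee^{q_e},\qquad
B_e=\log\frac{\lambda_e}{\delta_e},
\end{equation}
choosing the root with $\lambda_e/\delta_e$ near $1$ and the principal
logarithm. Our equations are
\begin{equation}\label{inteq}
p=\GG A,\qquad q=\tilde\GG B .
\end{equation}

\begin{lemma}\label{lemfix}
If $\iota=1/c_n$ is small enough, then for $|\varepsilon|<1/\mu$ the
equations (\ref{inteq}) have a solution which is holomorphic in
$\varepsilon$, vanishes at $\varepsilon=0$, and satisfies
\begin{equation}\label{bounds}
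\|A_e\|,\ \|p_e\|=O(\iota\kappa^5R),\qquad
\|B_e\|,\ \|q_e\|=O(\iota\kappa^3).
\end{equation}
It is real analytic under small variations of $(\bx,\bth)$, the
circles being held fixed.
\end{lemma}

\begin{proof}
A function holomorphic on the annulus
$\kappa/16\le|t-\zeta_e|\le\kappa/4$ has norm at most three times its
maximum modulus there. On this annulus the variable $y$ of
(\ref{local}) satisfies $\kappa^2/16\le|1-y|\le1/4$, so that
$\Re y\ge3/4$ and $\Re(1/y)\ge4/5$. Therefore
\begin{equation}\label{deltabound}
\frac{\kappa^2R}{10}\le|\delta_e|\le\frac R\kappa,\qquad
\Re\left(\frac{z_e}t+\bar z_et\right)\ge\frac{3R}2 .
\end{equation}
Put $X_e=W_e/\delta_e^2$. Each of the $2n-2$ factors $\beta$ in $X_e$
has modulus at most $48\kappa^{-3}$ on the annulus. Thus
$\|X_e\|=O(\kappa^{6-6n}\ee^{-3R/2})$ and
$\|\varepsilon X_e\|=O(\iota\kappa^6)$.

Consider the ball $\|p_e/\delta_e\|<b$, $\|q_e\|<1$ (for all $e$),
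with $b$ small. On it
$$\frac{2\lambda_e}{\delta_e}=1+\frac{p_e}{\delta_e}
+\sqrt{\Big(1+\frac{p_e}{\delta_e}\Big)^2+4\varepsilon X_e\ee^{q_e}},
\qquad A_e=\varepsilon\,\delta_eX_e\,\ee^{q_e-B_e} .$$
Hence $\|A_e\|=O(\iota\kappa^5R)$ and
$\|B_e\|=O(\|p_e/\delta_e\|+\iota\kappa^6)$, so that
$$\|(\GG A)_e/\delta_e\|=O(\iota\kappa^3),\qquad
\|(\tilde\GG B)_e\|=O(b+\iota).$$
Choose first $b$ and then $\iota$ small in terms of $n$. The
holomorphic map $(p,q)\mapsto(\GG A,\tilde\GG B)$ then sends the ball
into the concentric ball of half the size. By the Earle-Hamilton
theorem \cite{eh70} such a map has a unique fixed point, and its
iterates converge to it. The estimates just made give (\ref{bounds}).
The iterates of $(0,0)$ are uniformly bounded and are holomorphic in
$\varepsilon$ and in the data $\delta_e$, $X_e$. By Vitali's theorem
so is their limit, and this gives the remaining assertions.
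\end{proof}

With this solution we define, away from the circles,
\begin{equation}\label{sheets}
\sigma_j=\sigma_j^0+\sum_e\alpha_{e,j}\,\II_eA_e,\qquad
\varphi_j=\varphi_j^0\exp\Big(-\sum_e\alpha_{e,j}\,\II_eB_e\Big).
\end{equation}

\subsection{Summing the trees}
The relations (\ref{defAB}) have a generating function. Set
$$S_e(p,q)=(\delta_e+p)\,B_e-p-2A_e .$$
Differentiating (\ref{defAB}) gives
\begin{equation}\label{dS}
\frac{\partial S_e}{\partial p}=B_e,\qquad
\frac{\partial S_e}{\partial q}=-A_e,\qquad
\frac{\partial S_e}{\partial\delta_e}=B_e-\frac p{\delta_e},
\end{equation}
the last with $W_e$ held fixed. The root $A_e$ of (\ref{defAB}) is the
Catalan series
$$A_e=\sum_{k\ge1}(-1)^{k-1}\frac{(2k-2)!}{k!\,(k-1)!}\,
\frac{(\varepsilon W_e\ee^q)^k}{(\delta_e+p)^{2k-1}},$$
and at $\varepsilon=0$ we have
$S_e=(\delta_e+p)\log(1+p/\delta_e)-p$. As
$\varepsilon\,\partial_\varepsilon S_e=\partial_qS_e$, it follows that
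\begin{equation}\label{Sseries}
S_e=\sum_{2k+l\ge2}\ \sum_{m\ge0}\varepsilon^k\,V^e_{k,l}\,
\frac{p^l}{l!}\,\frac{(kq)^m}{m!} .
\end{equation}

By (\ref{dS}) the equations (\ref{inteq}) read
\begin{equation}\label{edges}
\begin{split}
p_e(t)&=\sum_{e'}(\bal_e\cdot\bal_{e'})\,
\langle G(t,\,\cdot\,)\,\partial_qS_{e'}\rangle,\\
q_e(t)&=\sum_{e'}(\bal_e\cdot\bal_{e'})\,
\langle G(\,\cdot\,,t)\,\partial_pS_{e'}\rangle .
\end{split}
\end{equation}
For $e'=e$ the point $t$ lies outside the contour in the first line
and inside it in the second. These equations determine the Taylor
coefficients in $\varepsilon$ recursively. Indeed the coefficient of
$\varepsilon^k$ in $p$ involves only lower coefficients of $p$ and
$q$, and that in $q$ involves these and the one just found. By
induction each coefficient is meromorphic in $D_e$, with a pole at
most at $\zeta_e$, so that all the integrals are residues.

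Now substitute (\ref{edges}) repeatedly into the derivatives of
(\ref{Sseries}). Each factor $p$ at a vertex becomes an incoming edge
and each factor $kq$ an outgoing one. In both cases an edge
$a\rightarrow b$ receives the weight shown in (\ref{omega}), and when
$e_a=e_b$ the contour of $t_a$ lies inside that of $t_b$. The divisors
$l!\,m!$ remove the ordering of the branches at a vertex. By induction
on the number of vertices, each rooted tree is therefore counted with
the reciprocal of the order of its automorphism group. The group of
$\TT$ rooted at $a$ is the stabilizer of $a$ in $\Aut\TT$. Hence, for
functions $g_e$ holomorphic on the closed discs,
\begin{equation}\label{rooted}
-\sum_e\langle g_eA_e\rangle=\sum_\TT\frac{\varepsilon^{|\TT|}}{|\Aut\TT|}\,
\Res\Big[\omega_\TT\sum_ak_a\,g_{e_a}(t_a)\Big].
\end{equation}
Taking $g_e(t)=\alpha_{e,j}\,G(\zeta,t)$ shows that, outside the
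discs, (\ref{sigmaseries}) is the Taylor series of the function
$\sigma_j$ of (\ref{sheets}), evaluated at $\varepsilon=1$.

For the second series consider the action
\begin{equation}\label{action}
\sum_e\Big\langle S_e\big((\GG A)_e,(\tilde\GG B)_e\big)
-B_e\,(\GG A)_e\Big\rangle ,
\end{equation}
with $A$ and $B$ now independent variables. By (\ref{transpose}) and
(\ref{dS}) it is stationary at our solution. Its value
$\FF(\varepsilon)$ there vanishes at $\varepsilon=0$, and stationarity
gives $\varepsilon\FF'(\varepsilon)=-\sum_e\langle A_e\rangle$. Taking
$g_e=1$ in (\ref{rooted}) identifies $\FF(1)$ with (\ref{Fseries}).

By (\ref{bounds}) and (\ref{deltabound}) both $\sigma_j-\sigma_j^0$
and $\FF(\varepsilon)$ are $O(\iota R)$ for $|\varepsilon|<1/\mu$. For
small $\iota$, Cauchy's estimate now proves the convergence statements
of Theorem \ref{thmcurve}. The residues do not depend on the circles,
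so by Lemma \ref{lemfix} the sums are real analytic on $\UU$. From now
on $\varepsilon=1$.

\subsection{Reality and derivatives}

\begin{lemma}\label{lemder}
The function $\FF$ is real, and
$\overline{\sigma_j(-1/\bar\zeta)}=\sigma_j(\zeta)$ near $\zeta=0$.
Further,
\begin{equation}\label{dF}
\begin{gathered}
\frac{\partial\FF}{\partial z_j}=\sum_e\alpha_{e,j}\,\langle(A_e+B_e)/t\rangle,\\
\frac{\partial\FF}{\partial v_j}=-2\sum_e\alpha_{e,j}\,\langle B_e\rangle,\qquad
\frac{\partial\FF}{\partial\vartheta_j}=\imath\sum_e\alpha_{e,j}\,\langle A_e\rangle .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Write $g^\tau(t)=\overline{g(-1/\bar t)}$. Then
$\beta_e^\tau=-1/\beta_e$, and so
\begin{equation}\label{real0}
\varphi_j^0\,(\varphi_j^0)^\tau=(-1)^{n-1},\qquad
W_{\bar e}^\tau=W_e,\qquad\delta_{\bar e}^\tau=-\delta_e .
\end{equation}
The same operation, applied to both variables, changes the sign of
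$G$. The complex conjugate of $\Res_{\zeta_{\bar e}}g\,dt/t$ is
$-\Res_{\zeta_e}g^\tau\,dt/t$. Let $\bar\TT$ be $\TT$ with each $e_a$
replaced by $\bar e_a$. On conjugating $\Res\omega_{\bar\TT}$ we
obtain $\Res\omega_\TT$ with a sign $(-1)^{l_a}$ for each vertex and a
sign $-1$ for each edge. These signs cancel, so $\FF$ is real. In
(\ref{sigmaseries}) the additional factors $\alpha_{e_a,j}$ and
$G(\zeta,t_a)$ both change sign, and so $\sigma_j^\tau=\sigma_j$.

Let $d$ denote variation of $(\bx,\bth)$ at fixed $t$. By the
stationarity of (\ref{action}) and by (\ref{dS}),
\begin{equation}\label{dF1}
d\FF=\sum_e\big\langle B_e\,d\delta_e-p_e\,d\log\delta_e
-A_e\,d\log W_e\big\rangle .
\end{equation}
Outside the discs we have
$$d\log\beta_e=\II_{\bar e}(d\log\delta_{\bar e})-\II_e(d\log\delta_e),$$
because both sides are rational, have the same principal parts, and
take opposite values at $0$ and $\infty$. Using (\ref{defW}) and
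$\tilde\GG=\GG+2$ we find
$$d\log W_e=(\tilde\GG\,d\log\delta)_e
-\left(dz_e/t+t\,d\bar z_e+\imath\,\bal_e\cdot d\bth\right).$$
By (\ref{transpose}) and $p=\GG A$, the first term here cancels the
middle term of (\ref{dF1}). What remains is
$$d\FF=\sum_e\big\langle B_e\,(dz_e/t-2\,dv_e-t\,d\bar z_e)
+A_e\,(dz_e/t+t\,d\bar z_e+\imath\,\bal_e\cdot d\bth)\big\rangle,$$
which gives (\ref{dF}).
\end{proof}

\subsection{The curve}

\begin{proposition}\label{propes}
The product (\ref{thecurve}) defines a smooth curve satisfying A1 and
A2. The functions $\varphi_j$ are the values on its sheets, outside
the discs, of a normalized trivialization $f$ of $L^2$.
\end{proposition}

\begin{proof}
Let $e=(i,j)$. Inside $D_e$ we denote the functions (\ref{sheets})
with indices $i$ and $j$ by $\tilde\sigma_i$, $\tilde\sigma_j$,
$\delta_e\tilde\varphi_i$ and $\tilde\varphi_j/\delta_e$, keeping the
symbols $\sigma$, $\varphi$ for the values outside. The four functions
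with a tilde are holomorphic in $D_e$ and continuous up to $\gamma_e$,
and $\tilde\varphi_i$, $\tilde\varphi_j$ have no zeros. On $\gamma_e$
the jump of $\II_e$ gives
$$\tilde\sigma_i=\sigma_i+A_e,\quad\tilde\sigma_j=\sigma_j-A_e,\quad
\tilde\varphi_i=\varphi_i/\lambda_e,\quad
\tilde\varphi_j=\lambda_e\varphi_j,$$
while (\ref{defAB}) and (\ref{inteq}) say that
$$\sigma_i-\sigma_j=\lambda_e-A_e,\qquad
w:=\tilde\varphi_j/\tilde\varphi_i=\lambda_eA_e .$$
From these we obtain, on $\gamma_e$, the identities
\begin{gather}
(\sigma-\sigma_i)(\sigma-\sigma_j)
=(\sigma-\tilde\sigma_i)(\sigma-\tilde\sigma_j)+w,\label{glue1}\\
\varphi_i=\tilde\varphi_i\,(\sigma_i-\tilde\sigma_j),\qquad
\varphi_j=\tilde\varphi_i\,(\sigma_j-\tilde\sigma_j).\label{glue2}
\end{gather}

The right side of (\ref{glue1}) continues the left side
holomorphically into $D_e$. Discs that meet belong to disjoint pairs
of indices, so (\ref{thecurve}) continues to an entire function of
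$\zeta$. Since $\zeta\sigma_j=O(\zeta^2)$ at infinity it is a
polynomial of the form (\ref{curve}). It is real by Lemma
\ref{lemder}.

Over a given $\zeta$ the polynomial thus has one quadratic factor
(\ref{glue1}) for each disc containing $\zeta$, and its other factors
are linear. We claim that different factors have no common root. By
(\ref{deltabound}) and the maximum principle for $1/\delta_e$, we have
$|\delta_e|\ge\kappa^2R/10$ outside $D_e\cup D_{\bar e}$. By
(\ref{bounds}) all the $\sigma_j$ and $\tilde\sigma_j$ differ from
$\sigma_j^0$ by $O(\iota\kappa^5R)$, and $|w|=O(\iota\kappa^4R^2)$ in
$D_e$. So each root of a factor lies within $O(\iota^{1/2}\kappa^2R)$
of a value $\sigma^0_j$ whose index belongs to that factor. For small
$\iota$ this proves the claim.

By the same estimates and Rouch\'e's theorem, each of the functions
$\tilde\sigma_i-\tilde\sigma_j\pm2\sqrt w$ has exactly one zero in
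$D_e$. The two zeros differ because $w\ne0$. So the discriminant of
(\ref{glue1}) has simple zeros, and the curve is smooth. This is the
last condition on $\iota$, and it fixes $c_n$.

Define $f=\varphi_j$ on the sheet $\sigma=\sigma_j$, and
$f=\tilde\varphi_i\,(\sigma-\tilde\sigma_j)$ on the part of the curve
given by (\ref{glue1}) over $D_e$. By (\ref{glue2}) these definitions
agree over $\gamma_e$, so $f$ is holomorphic for $\zeta\ne0,\infty$.
It has no zeros, since $w\ne0$. From (\ref{defW}) the functions
$f_0=f\ee^{-\sigma}$ and $f_1=f\ee^{\sigma}$ are holomorphic and
nonzero at $\zeta=0$ and $\zeta=\infty$ respectively. Thus $f$
trivializes $L^2$. Letting $\zeta\rightarrow0$ on the sheet $j$ and
using (\ref{ends}) and (\ref{real0}),
$$ff^*=(-1)^{n-1}\exp\Big(-\imath\,\Im\sum_e\alpha_{e,j}\langle B_e\rangle\Big).$$
The sum is real by Lemma \ref{lemder}. So $ff^*=(-1)^{n-1}$, and
$L(n-1)$ is real.
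\end{proof}

The expansion of this solution at $\zeta=0$ is now easily found. Write
$$\zeta\sigma_j=z_j+\zeta\,\eta_j'+\ldots,\qquad
\log\varphi_j-\sigma_j=u_j+\zeta\,u_j'+\ldots .$$
We have $\log\beta_e=\log|\zeta_e|-2r_e\zeta/z_e+\ldots$. The
derivatives of $r_e+v_e\log|\zeta_e|$ with respect to $v_e$ and $z_e$
are $\log|\zeta_e|$ and $r_e/2z_e$. Hence (\ref{ends}), (\ref{sheets})
and (\ref{dF}) give
\begin{equation}\label{uexp}
u_j=2v_j+\imath\vartheta_j+\sum_{l\ne j}\log|\zeta_{jl}|
-\frac12\sum_e\alpha_{e,j}\,\langle A_e+B_e\rangle,
\end{equation}
which is (\ref{defu}), together with
\begin{equation}\label{firstorder}
\eta_j'=-2v_j+\frac\imath2\frac{\partial F}{\partial\vartheta_j},\qquad
u_j'=\frac{\partial F}{\partial z_j} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmcurve}]
Only A3 remains. Fix $(\bx,\bth)\in\UU$ and consider the curves
$\CC(\Lambda\bx,\bth)$ for $\Lambda\ge1$. By the bound on the series,
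$\Lambda^{-1}\CC(\Lambda\bx,\bth)\rightarrow\CC_{\bx}$ as
$\Lambda\rightarrow\infty$. The cycle $\mathfrak{v}_{ij}$ is
homologous to the lift of $\gamma_{ij}$ to the sheet $i$. There $f_0$
has the winding number of $\beta_{ij}$, which is $1$. By Proposition
\ref{propvan}, $\CC(\Lambda\bx,\bth)$ is a monopole curve for all
large $\Lambda$.

For any $\Lambda\ge1$ let $\CC'(\Lambda)$ be the curve of the monopole
whose coordinates in D2 are the $z_j$ and $u_j$ computed above at
$(\Lambda\bx,\bth)$. By D1 its coefficients are real analytic in
$\Lambda$, as are those of $\CC(\Lambda\bx,\bth)$. For large $\Lambda$
the two curves coincide, by the uniqueness in D2. They therefore
coincide at $\Lambda=1$.
\end{proof}

\section{The moduli space}

\subsection{The metric}

\begin{proof}[Proof of Theorem \ref{thmmetric}]
We have shown that $F$ is real and that $(\CC(\bx,\bth),f)$ is the
point of $\mathcal{M}_n$ with coordinates $z_j$ and (\ref{defu}). By
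(\ref{defu}) and (\ref{firstorder}) the parameters are recovered from
this point as
$$z_j=\eta_j(0),\qquad v_j=-\tfrac12\Re\eta_j',\qquad
\vartheta_j=\Im(u_j+\eta_j').$$
This proves the injectivity. The right sides are locally smooth
functions on $\mathcal{M}_n$, so our map is an immersion between
manifolds of dimension $4n$, and hence a local diffeomorphism.

The form in D3 is
$$\sum_j\left(d\eta_j'\wedge du_j+dz_j\wedge du_j'\right)=-d\Theta,
\qquad\Theta=\sum_j\left(u_j'\,dz_j-\eta_j'\,du_j\right).$$
Denoting derivatives of $F$ by subscripts, (\ref{defu}) and
(\ref{firstorder}) give
$$\Theta+\bar\Theta=\sum_j\left(F_{z_j}dz_j+F_{\bar z_j}d\bar z_j
-v_j\,dF_{v_j}+F_{\vartheta_j}d\vartheta_j
-\tfrac12F_{\vartheta_j}dF_{\vartheta_j}\right)=dK .$$
As $\Theta$ has type $(1,0)$ we conclude that $\Theta=\partial K$ and
$-d\Theta=\partial\bar\partial K$. The K\"ahler form is thus a real
constant multiple of $\imath\partial\bar\partial K$. The translation
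$z_j\mapsto z_j+c$ fixes every $u_j$, and along it
$\partial_c\partial_{\bar c}K=2n$. The constant is therefore positive.
\end{proof}

\subsection{There are no further solutions}

\begin{proof}[Proof of Theorem \ref{thmall}]
It is enough to take sequences $\CC^\nu\rightarrow\CC_{\bx^*}$ and
$\Lambda_\nu>0$ and to prove each implication for $\Lambda_\nu\CC^\nu$
when $\nu$ is large. Theorem \ref{thmcurve} gives
(3)$\Rightarrow$(1), and Proposition \ref{propvan} gives
(2)$\Rightarrow$(1).

Suppose (1) holds. Choose a normalized $f$ and let $z_j$, $\hat u_j$
be the coordinates of the resulting framed monopole. By Lemma
\ref{lemneck} we have $\Lambda\rightarrow\infty$ and
$$\Lambda^{-1}\left(z_j,\tfrac12\Re\hat u_j\right)\rightarrow\bx_j^* .$$
Let $\bx^*$ be $\kappa$-generic. Keeping the $z_j$ fixed, consider the
map
$$(v_j,\vartheta_j)\mapsto\left(\tfrac12\Re u_j,\Im u_j\right)$$
given by (\ref{uexp}). The proof of Lemma \ref{lemfix} shows that
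$\|A_e\|$ is at most a multiple of $R\,\ee^{-3R/2}$ for fixed
$\kappa$. So this map moves points by at most a constant $M$ depending
only on $n$ and $\kappa$. For large $\nu$ the closed ball of radius
$M$ about $(\frac12\Re\hat u_j,\Im\hat u_j)$ consists of
$\kappa$-generic parameters satisfying (\ref{domain}). By Brouwer's
fixed point theorem it contains a point with $u_j=\hat u_j$ for all
$j$.

The uniqueness in D2 now gives $\Lambda\CC^\nu=\CC(\bx,\bth)$, which
is (3). Moreover $\Lambda^{-1}\bx\rightarrow\bx^*$, so
$\mathfrak{v}_{ij}$ is again homologous to the lift of $\gamma_{ij}$
to the sheet $i$. Hence $\mathfrak{c}\circ\mathfrak{v}_e=1$, which is
(2).
\end{proof}

\section{An illustration: the charge 2 monopole}
For $n=2$ the curve is known in terms of elliptic integrals, and this
gives an independent test of our signs and constants. Take
$z_1=-z_2=r/2>0$, $v_1=v_2=0$ and $\vartheta_1-\vartheta_2=\pi$. Then
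$\zeta_{12}=1$ and $\zeta_{21}=-1$, and $t\mapsto-t$ exchanges the
data of the two pairs. We drop the index $12$. From (\ref{ends}) and
(\ref{sheets}) the curve is
$$\eta^2=\frac{r^2}4\left(\zeta^4-2(1-2k'^2)\,\zeta^2+1\right),
\qquad k'^2=\frac2r\,\langle A/t\rangle .$$
After the rotation $(\zeta,\eta)\mapsto(\imath\zeta,\imath\eta)$ this
is the curve of \cite[\S4]{be06}, which belongs to a monopole when
$r=\mathbf{K}(k)$, with $k^2+k'^2=1$.

Put $t=\ee^x$ and $E=\ee^{-2r}$. Then $\delta=-2r\sinh x$ and
$W=-16r^2E\,g$, where
$$g=\cosh^4(x/2)\,\ee^{-2r(\cosh x-1)}=1+(\tfrac12-r)\,x^2+\ldots .$$
In degree one the equations (\ref{inteq}) give
$$A^{(1)}=\frac W\delta,\quad p^{(1)}=\frac{32r^2E}\delta,\quad
B^{(1)}=\frac{4E\,(2-g)}{\sinh^2x},\quad
q^{(1)}\big|_{x=0}=8(r-1)E .$$
In degree two $A^{(2)}=(q^{(1)}-B^{(1)})\,W/\delta$, and the term in
$B^{(1)}$ contributes nothing to $\langle A/t\rangle$. Thus
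$\langle A/t\rangle=8rE+64r(r-1)E^2+\ldots$, and
$$k'^2=16\,\ee^{-2r}+128\,(r-1)\,\ee^{-4r}+\ldots .$$
This agrees with the inversion of the classical expansion
$$r=\mathbf{K}(k)=\log\frac4{k'}
+\frac{k'^2}4\Big(\log\frac4{k'}-1\Big)+\ldots .$$

\part{End Matters}

\section{Conclusions}
We have solved all three of Hitchin's constraints on an open subset of
the moduli space in every charge. The Ercolani-Sinha constraints
became the integral equations (\ref{inteq}), whose solution is a
convergent sum of residues (Theorem \ref{thmcurve}). The same residues
give the metric (Theorem \ref{thmmetric}). Each term carries a factor
$\ee^{-2r_e}$ for every unit of $k_a$, in keeping with the picture of
strings between the particles proposed in \cite{hp00}. Near a general
union of lines the final constraint, which rejected the new curves of
\cite{be06}, says just that the Ercolani-Sinha cycle crosses each neck
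once (Theorem \ref{thmall}). Our curves are smooth, so the formulae of
\cite{be06,be18} for the Nahm data and the fields apply to them.

The results do not cover the whole of $\mathcal{M}_n$. Since that
space is connected and real analytic, the series determine every
monopole curve and the whole metric by analytic continuation. We have
proved convergence only in the region (\ref{domain}), however, and
have not tried to optimize its constants. Exactly collinear triples
would need a local model in which more than two sheets are joined. A
formula that converges when the constituents overlap remains to be
found for $n\ge3$.

\appendix
\section{Two vanishing lemmas}

\begin{lemma}\label{lemnil}
The bundle $L(n-2)$ has no nonzero section on the curve $\eta^n=0$.
\end{lemma}

\begin{proof}
Let $E_n$ be the direct image on $\PP^1$ of the restriction of $L$ to
$\eta^n=0$. Then $E_2$ is the extension of $\mathcal{O}$ by
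$\mathcal{O}(-2)$ with nonzero class $[1/\zeta]$, so
$E_2\cong\mathcal{O}(-1)^2$. The symmetric tensors in
$\bigotimes_{a=1}^{n-1}\mathbb{C}[\eta_a]/\eta_a^2$ form the algebra
$\mathbb{C}[\eta]/\eta^n$ with $\eta=\sum_a\eta_a$, and
$\ee^{-\eta/\zeta}=\prod_a\ee^{-\eta_a/\zeta}$. Hence
$E_n\cong S^{n-1}E_2$ and $E_n(n-2)\cong\mathcal{O}(-1)^n$.
\end{proof}

The next statement is known (see \cite{biel07,bcq22}). We include a
direct proof, modelled on Hitchin's vanishing theorem
\cite{hitchin83}.

\begin{lemma}\label{lemlines}
If $\bx$ is generic and $s>0$ then $H^0(\CC_{\bx},L^s(n-2))=0$.
\end{lemma}

\begin{proof}
On the line $j$ a section has the form
$g_0=Q_j(\zeta)\,\ee^{s(v_j+\bar z_j\zeta)}$, with $Q_j$ a polynomial
of degree at most $n-2$. Continuity at the nodes means that
\begin{equation}\label{match}
Q_j(\zeta_{ij})=\ee^{sr_{ij}}\,Q_i(\zeta_{ij}).
\end{equation}
For a point $(Z,V)\in\mathbb{C}\times\mathbb{R}$ let $\rho_j$ be its
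distance from $\bx_j$, and set
$$w_j=\frac{Z-z_j}{\rho_j+V-v_j},\qquad
H=\sum_j\log(\rho_j+V-v_j),\qquad
\psi_m=\sum_j\frac{w_j^m\,\ee^{-s\rho_j}\,Q_j(w_j)}{\prod_{l\ne j}(w_j-w_l)} .$$
These are smooth away from finitely many straight lines, and $H$ is
harmonic there. The $j$-th term of $\psi_m$ is the residue at
$\zeta=w_j$ of
$$\zeta^m\,Q_j(\zeta)\,\ee^{-s[V-v_j+(\bar Z-\bar z_j)\zeta]}
\prod_l(\zeta-w_l)^{-1}.$$
Apply $\partial_V+2\zeta\partial_Z$ and
$2\partial_{\bar Z}-\zeta\partial_V$ to this expression, using
$2\rho_l\,dw_l=dZ-2w_l\,dV-w_l^2\,d\bar Z$. We obtain
\begin{equation}\label{ladder}
(\partial_V+s-H_V)\,\psi_m=-2\,\partial_Z\psi_{m+1},\qquad
2(\partial_{\bar Z}-H_{\bar Z})\,\psi_m=(\partial_V-s)\,\psi_{m+1}.
\end{equation}
Eliminating $\psi_1$ shows that $\Psi=\ee^{-H/2}\psi_0$ satisfies
$$\nabla^2\Psi=\left(s-\tfrac12H_V\right)^2\Psi,\qquad
\nabla=d+\tfrac12\left(H_Z\,dZ-H_{\bar Z}\,d\bar Z\right).$$
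The connection $\nabla$ is unitary, so $|\Psi|$ is subharmonic away
from the lines.

To examine the singularities put
$\pi_j=(\rho_j+V-v_j)^{1/2}(1,w_j)$, a vector of length
$(2\rho_j)^{1/2}$, and regard $Q_j$ as a binary form of degree $n-2$.
Then
$$\Psi=\sum_j\frac{\ee^{-s\rho_j}\,Q_j(\pi_j)}{\prod_{l\ne j}\det(\pi_l,\pi_j)} .$$
The modulus of this is unchanged when the $\pi_j$ are multiplied by
phases, and with suitable phases they are smooth near any point other
than the $\bx_j$. If $d_{ij}$ is the distance to the line through
$\bx_i$ and $\bx_j$, then
$$|\det(\pi_i,\pi_j)|\ge r_{ij}\,d_{ij}\,(\rho_i\rho_j)^{-1/2},$$
and the determinant vanishes only on the two rays of that line outside
the segment. On the ray beyond $\bx_i$ we have $w_i=w_j=\zeta_{ij}$
and $\rho_j=\rho_i+r_{ij}$. So by (\ref{match}) the terms $i$ and $j$
add up to a smooth function vanishing on the ray, divided by
$\det(\pi_i,\pi_j)$. Thus $|\Psi|$ is locally bounded away from the
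$\bx_j$. Lines are polar sets in $\mathbb{R}^3$, so $|\Psi|$ extends
across them as a subharmonic function.

The same formula bounds $|\Psi|$ by a constant multiple of
$$\prod_l\rho_l^{-1/2}\ \sum_j\ee^{-s\rho_j}
\prod_{l\ne j}\frac{\rho_j\rho_l}{d_{jl}} .$$
For each $j$ at most one of the ratios $\rho_j/d_{jl}$ is large at any
point, and $1/d_{jl}$ is locally integrable. Averaging over a ball of
radius $\frac12\min_j\rho_j$ shows that $|\Psi|=O(\rho_j^{-1/2})$ near
$\bx_j$ and that $|\Psi|\rightarrow0$ at infinity. The maximum
principle, applied to $|\Psi|-c\sum_j1/\rho_j$ for every $c>0$, gives
$\psi_0=0$.

If $\psi_m=0$, then by (\ref{ladder}) $\psi_{m+1}$ is a multiple of
$\ee^{sV}$ on a general vertical line. It decays as
$V\rightarrow+\infty$ and so vanishes. All the $\psi_m$ are therefore
zero, and by Vandermonde's determinant so are all the $Q_j$.
\end{proof}

\end{document}
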